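\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Gelfand--Kirillov conjecture via root exchange]
{Gelfand--Kirillov conjecture\\ for finite $W$-algebras\\ via root exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}


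\begin{abstract}
We give a short proof of the theorem of Futorny, Molev and Ovsienko
that the skew field of fractions of a finite $W$-algebra associated
with $\gl_m$ is a Weyl field. The proof starts from the definition by
Whittaker reduction and uses two elementary operations. Exchanging one
matrix unit for another leaves the algebra unchanged, and inverting a
matrix unit splits off a localized Weyl algebra. Finitely many such
steps lead to the center of $U(\gl_m)$.
\end{abstract}

\maketitle

\section{Introduction}

Finite $W$-algebras first appeared in Kostant's work on Whittaker
vectors \cite{Ko}, where the algebra attached to a principal nilpotent
element was identified with the center of the enveloping algebra. For
an arbitrary nilpotent element they quantize the Slodowy slice, as
shown by Premet \cite{P} and by Gan and Ginzburg \cite{GG}. In type $A$
they were presented as quotients of shifted Yangians by Brundan and
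Kleshchev \cite{BK}.

Let $\kk$ be a field of characteristic $0$, and let $\g=\gl_m$ have the
standard basis of matrix units $E_{cd}$. A \emph{pyramid} $\pi$ is a
diagram of $m$ bricks whose column heights $(q_1,\dots,q_l)$ form a
unimodal sequence. Thus each row is an unbroken interval resting on the
row below it. Number the bricks $1,\dots,m$ row by row, starting with
the bottom row and reading each row from left to right. Write $\col(c)$
for the number of the column containing the brick $c$. Angle brackets
will denote linear spans. The subalgebra
\[
\ft=\langle E_{cd}\mid \col(c)<\col(d)\rangle
\]
has a character $\chi$, with $\chi(E_{cd})=1$ if $d$ is the right
neighbor of $c$ and $\chi(E_{cd})=0$ otherwise. The \emph{finite
$W$-algebra} of $\pi$ is
\[
W(\pi)=\End_{U(\g)}\big(U(\g)\otimes_{U(\ft)}\kk_\chi\big)^{op}.
\]
The convention with $\col(c)>\col(d)$, used in \cite{BK}, amounts to
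replacing $\pi$ by its mirror image, which is again a pyramid.

Gelfand and Kirillov \cite{GK} conjectured that the enveloping algebra
of an algebraic Lie algebra has the same skew field of fractions as a
Weyl algebra over a field of rational functions, and they verified this
for $\gl_m$. The conjecture fails in general \cite{AOV}, even for simple
Lie algebras \cite{P2}.

We write $D(R)$ for the skew field of fractions of a (left and right)
Ore domain $R$. Let $A_k(\mathcal F)$ be the $k$-th Weyl algebra over
$\mathcal F=\kk(z_1,\dots,z_m)$, and put $D_{k,m}=D(A_k(\mathcal F))$.
Our purpose is to give a new proof of the following theorem of Futorny,
Molev and Ovsienko \cite[Theorem~I]{FMO}.

\medskip

\noindent{\bf Theorem I.} \textit{For every pyramid $\pi$ the algebra
$W(\pi)$ is an Ore domain, and
\[
D(W(\pi))\simeq D_{k,m},
\]
where $k=\sum_{i=1}^l q_i(q_i-1)/2$ and $m=q_1+\dots+q_l$.}

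\medskip

The proof in \cite{FMO} passes through the Yangian presentation,
explicit Gelfand--Tsetlin formulas, the theory of Galois rings and the
noncommutative Noether problem for symmetric groups. None of these is
needed here, and neither is the structure of $\operatorname{gr}W(\pi)$.
We use only the Poincar\'e--Birkhoff--Witt theorem for $U(\g)$, standard
facts on Ore localization, and Kostant's theorem on the principal case.
The results of \cite{FMO} on Gelfand--Tsetlin modules are a separate
matter and are not considered in this paper.

The number $k$ is the difference between $\binom m2$ and $\dim\ft$, and
this suggests the method. We first replace $\ft$, without changing
$W(\pi)$, by a subalgebra of the same dimension formed by entire rows
of the strictly upper triangular matrices. We then enlarge this
subalgebra $k$ times, by one dimension at a time, until it contains all
strictly upper triangular matrices. Each enlargement splits off one
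copy of
\[
\cD=\kk\langle x^{\pm1},y\rangle/(xy-yx-1),
\]
the first Weyl algebra with $x$ inverted. What remains at the end is
the center $Z$ of $U(\g)$.

The closest earlier result is due to Kamnitzer, Pham and Weekes
\cite[Theorem~1.5]{KPW}. They split a factor $\cD$ off a localized
truncated shifted Yangian of type $A$, using the coproduct and a
description of the truncation ideal. Our
Proposition~\ref{prop:step} has the same form. Butson and Nair \cite{BN}
obtain related embeddings of finite $W$-algebras, known as inverse
Hamiltonian reduction, from affine Grassmannian slices and Fedosov
quantization. For the localization of an enveloping algebra at a long
root vector see Petukhov \cite{Pe} and Liu \cite{Li}; the splitting
argument in the second step of Lemma~\ref{lem:loc} also occurs in
\cite{Li}.

Induction over the rows of a matrix goes back to \cite{GK}. Root
exchange is a standard device in the theory of automorphic forms
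\cite[Chapter~7]{GRS}, and Lemma~\ref{lem:exch} is an algebraic version
of it, close to the independence of the Lagrangian subspace proved in
\cite{GG}. Proposition~\ref{prop:form} is the enveloping algebra
counterpart of a theorem of Gomez, Gourevitch and Sahi
\cite[Theorem~F]{GGS} on generalized Whittaker models of
$\mathrm{GL}_m$; compare also the work on reduction by stages
\cite{GJ,CFLN}. None of these results is used below. The contribution
of this paper is to carry out both operations directly on quotients of
$U(\g)$, where they have short proofs and together give Theorem~I.

\section{Whittaker reductions}

\subsection{Pairs and their algebras}

Put $U=U(\g)$. A \emph{pair} $(\n,\psi)$ consists of a Lie subalgebra
$\n\subset\g$ and a linear form $\psi$ on $\n$ vanishing on $[\n,\n]$.
Let $Q=Q(\n,\psi)$ be the quotient of $U$ by the left ideal generated
by the elements $z-\psi(z)$, $z\in\n$. The adjoint action of $\n$
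descends to $Q$, and its invariants
\[
W(\n,\psi)=Q^{\n}\simeq\End_U(Q)^{op}
\]
form an algebra, the product being computed on representatives in $U$.
In particular, $W(\pi)=W(\ft,\chi)$.

We say that $x\in\g$ \emph{normalizes} the pair if $[x,\n]\subset\n$
and $\psi([x,\n])=0$. In this case $\ad x$ and right multiplication by
$x$ are well defined on $Q$, and $x$ defines an element of
$W(\n,\psi)$. If the matrix $x$ is nilpotent, then $\ad x$ is locally
nilpotent on $U$, hence on $Q$.

\begin{thm}[{\cite[Theorem~2.4.2]{Ko}}]\label{thm:kostant}
Let $\n$ consist of all strictly upper triangular matrices, and let
$\psi(E_{ij})=\delta_{j,i+1}$. Then the natural map $Z\to W(\n,\psi)$
is an isomorphism. Thus $W(\n,\psi)$ is a polynomial algebra in $m$
variables.
\end{thm}

Kostant works with complex semisimple Lie algebras. The statement for
$\gl_m$ follows by adjoining the scalar matrices. It holds over $\kk$
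because both sides are defined over $\mathbb Q$ and commute with
extension of scalars.

We will also use the well-known algebraic form of Taylor's formula.

\begin{lem}\label{lem:taylor}
Let $\delta$ and $\rho$ be linear operators on a vector space $V$, with
$\delta$ locally nilpotent and $\delta\rho-\rho\delta=1$. Then every
element of $V$ is uniquely a finite sum $\sum_{j\geqslant0}\rho^jv_j$
with $v_j\in\Ker\delta$. In particular, $V=\Ker\delta\oplus\rho V$.
\end{lem}

\begin{proof}
For $v\in\Ker\delta$ we have $\delta^N\rho^Nv=N!\,v$ and
$\delta^N\rho^jv=0$ for $j<N$. This gives uniqueness. If
$\delta^{N+1}v=0$, then $v-\rho^N\delta^Nv/N!$ is killed by $\delta^N$,
so existence follows by induction on $N$.
\end{proof}

\subsection{Root exchange}

\begin{lem}\label{lem:exch}
Let $(\n,\psi)$ be a pair, and let $x$ and $y$ be nilpotent matrices.
Suppose that $\n=\n_0\oplus\kk y$ for a subspace $\n_0$, and that
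\[
[x,\n]\subset\n_0,\qquad \psi([x,\n_0])=0,\qquad \psi([x,y])=1.
\]
Put $\n'=\n_0\oplus\kk x$, and let $\psi'$ agree with $\psi$ on $\n_0$
and vanish on $x$. Then $(\n',\psi')$ is a pair and
$W(\n,\psi)\simeq W(\n',\psi')$.
\end{lem}

\begin{proof}
The subspace $\n_0$ is the kernel of the form $z\mapsto\psi([x,z])$ on
$\n$. By the Jacobi identity this form vanishes on $[\n,\n]$, so
$[\n,\n]\subset\n_0$. Hence $(\n_0,\psi)$ is a pair normalized by $x$
and $y$, and $(\n',\psi')$ is a pair. Put $Q_0=Q(\n_0,\psi)$ and
$\h=\n\oplus\kk x$. Then $Q_0^{\h}$ is a subalgebra of $W(\n_0,\psi)$.
We claim that the natural homomorphism
\begin{equation}\label{eq:exch}
Q_0^{\h}\longrightarrow W(\n,\psi)
\end{equation}
is bijective. The lemma will follow, since the hypotheses also hold
with $(\n',\psi',-y,x)$ in place of $(\n,\psi,x,y)$, with the same
$Q_0$ and $\h$.

On $Q_0$ consider $\delta=\ad x$ and the right multiplication $\rho$ by
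$y-\psi(y)$. Then $Q(\n,\psi)=Q_0/\rho Q_0$. Since $[x,y]\in\n_0$ and
$\psi([x,y])=1$, we have $\delta\rho-\rho\delta=1$. Therefore
$Q_0=\Ker\delta\oplus\rho Q_0$ by Lemma~\ref{lem:taylor}, and
\eqref{eq:exch} is injective.

Now lift an element of $W(\n,\psi)$ to $q\in\Ker\delta$. For each
$z\in\n$ we have
\[
[z,q]\in\rho Q_0\qquad\text{and}\qquad \delta[z,q]=[[x,z],q].
\]
So $[[x,z],q]=0$ implies $[z,q]\in\Ker\delta\cap\rho Q_0=0$. The
operator $\ad x$ preserves $\n$ and is nilpotent. Applying this
implication to $(\ad x)^jz$ for decreasing $j$, we get $[z,q]=0$. Hence
$q\in Q_0^{\h}$, and \eqref{eq:exch} is surjective.
\end{proof}

\subsection{Localization}

\begin{lem}\label{lem:loc}
Let a pair $(\n,\psi)$ be normalized by a nilpotent matrix $x\notin\n$
and by a diagonal matrix $h$ with integer entries, where $[h,x]=x$. Put
$\n'=\n\oplus\kk x$, and extend $\psi$ to a character $\psi'$ of $\n'$
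by $\psi'(x)=1$. Then the powers of $x$ form an Ore set of non-zero
divisors in $W(\n,\psi)$, and
\[
W(\n,\psi)[x^{-1}]\simeq W(\n',\psi')\otimes\cD.
\]
\end{lem}

\begin{proof}
Write $Q=Q(\n,\psi)$, $W=W(\n,\psi)$, $W'=W(\n',\psi')$ and
$\delta=\ad x$. The eigenvalues of $\ad h$ define $\Z$-gradings on
$\n'$, $Q$ and $W$, in which $x$ has degree $1$.

\emph{Step 1.} Right multiplication by $x$ is injective on $Q$ by the
Poincar\'e--Birkhoff--Witt theorem. If $xw=0$ with $w\in W$, then
$wx^N=(-\delta)^Nw=0$ for large $N$, whence $w=0$. Local nilpotence of
$\delta$ also gives $x^Nw\in Wx$ and $wx^N\in xW$ for every $w\in W$
and large $N$. So the localization $\wh W=W[x^{-1}]$ exists and
contains $W$. It is graded by $\ad h$, and $\delta$ is locally
nilpotent on it.

\emph{Step 2.} Let $C$ be the centralizer of $x$ and $h$ in $\wh W$.
The kernel of $\delta$ in $\wh W$ is a graded subalgebra containing
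$x^{\pm1}$, with degree zero part $C$. Hence it equals
$\bigoplus_{i\in\Z}Cx^i$. The element $y=-x^{-1}h$ commutes with $C$
and satisfies $[x,y]=1$. Lemma~\ref{lem:taylor}, applied to $\delta$
and right multiplication by $y$, shows that multiplication is an
isomorphism $C\otimes\cD\to\wh W$.

\emph{Step 3.} It remains to identify $C$ with $W'$. Let
$q\mapsto\bar q$ be the projection of $Q$ onto
$Q(\n',\psi')=Q/Q(x-1)$. It has two properties.
\begin{itemize}
\item[(a)] If $q$ is homogeneous and $\bar q=0$, then $q=0$. Indeed, by
Step~1 a nonzero element of $Q(x-1)$ has at least two nonzero
homogeneous components.
\item[(b)] Every element of $Q(\n',\psi')$ has a homogeneous lift.
Indeed, the components of any lift can be brought to a common degree by
multiplying them on the right by powers of $x$.
\end{itemize}
Applying (a) to $[z,q]$ for homogeneous $z\in\n'$, we see that a
homogeneous $q$ lies in $Q^{\n'}$ if and only if $\bar q\in W'$. Now
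$Q^{\n'}$ is the centralizer of $x$ in $W$, so $C$ consists of the
elements $qx^{-j}$ with $q\in Q^{\n'}$ of degree $j$. The homomorphism
$Q^{\n'}\to W'$ sends $x$ to $1$, and therefore induces a homomorphism
\[
C\longrightarrow W',\qquad qx^{-j}\longmapsto\bar q.
\]
It is injective by (a) and surjective by (b).
\end{proof}

\section{Triangular form of finite $W$-algebras}

\subsection{Completion of a row}

For a subset $I\subset\{1,\dots,m-1\}$ define a pair $(\n_I,\psi_I)$
and an algebra $W_I$ by
\[
\n_I=\langle E_{ij}\mid i\in I,\ j>i\rangle,\qquad
\psi_I(E_{ij})=\delta_{j,i+1},\qquad W_I=W(\n_I,\psi_I).
\]
The next lemma fills the $a$-th row of a subalgebra at the expense of
its $b$-th column. It will be applied twice.

\begin{lem}\label{lem:row}
Let $1\leqslant a<b\leqslant m$, $H\subset\{1,\dots,a-1\}$,
$T=\{a+1,\dots,m\}$ and $J\subset T\setminus\{b\}$. Fix a total order
$\prec$ on $T$, and let $\rr$ be spanned by some matrix units $E_{cd}$
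with $c,d\in T$, $c\prec d$ and $d\neq b$. Suppose that $(\n,\psi)$ is
a pair with
\begin{equation}\label{eq:row}
\n=\n_H\oplus\langle E_{ac}\mid c\in T\setminus J\rangle
\oplus\langle E_{cb}\mid c\in J\rangle\oplus\rr,
\end{equation}
where $\psi=\psi_H$ on $\n_H$ and $\psi(E_{ac})=\delta_{cb}$ for
$c\in T\setminus J$. Put
\[
\wt\n=\n_H\oplus\langle E_{ac}\mid c\in T\rangle\oplus\rr,
\]
and define $\wt\psi$ by $\wt\psi=\psi$ on $\n_H\oplus\rr$ and
$\wt\psi(E_{ac})=\delta_{cb}$. Then $(\wt\n,\wt\psi)$ is a pair and
$W(\n,\psi)\simeq W(\wt\n,\wt\psi)$.
\end{lem}

\begin{proof}
There is nothing to prove if $J$ is empty. Otherwise let $c$ be the
last element of $J$ in the order $\prec$. Put $x=E_{ac}$ and
$y=E_{cb}$, and let $\n_0$ be spanned by the matrix units in
\eqref{eq:row} other than $y$. The only nonzero brackets of $x$ with
matrix units in $\n$ are
\[
[x,y]=E_{ab},\qquad [x,E_{ia}]=-E_{ic}\ \ (i\in H),\qquad
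[x,E_{cd}]=E_{ad}\ \ (E_{cd}\in\rr).
\]
All of them lie in $\n_0$; for the last one, note that $d\notin J$ by
the choice of $c$. Moreover, $\psi(E_{ab})=1$, while $\psi(E_{ic})=0$
because $c>i+1$, and $\psi(E_{ad})=0$ because $d\neq b$. Thus
Lemma~\ref{lem:exch} replaces $y$ by $x$. The new pair satisfies the
same hypotheses with $J\setminus\{c\}$ in place of $J$, and we conclude
by induction on $|J|$.
\end{proof}

\subsection{Finite $W$-algebras as the algebras $W_I$}

\begin{prop}\label{prop:form}
Let $I$ be the set of bricks of $\pi$ which have a right neighbor. Then
$W(\pi)\simeq W_I$ and $\dim\n_I=\dim\ft$.
\end{prop}

\begin{proof}
For $a=1,\dots,m$ put
\[
\n(a)=\n_{I\cap\{1,\dots,a-1\}}\oplus
\langle E_{cd}\mid c\geqslant a,\ d>a,\ \col(c)<\col(d)\rangle.
\]
Equip $\n(a)$ with the linear form equal to $1$ on the matrix units
$E_{c,c+1}$, $c\in I$, and to $0$ on all others. For $a=1$ this is
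$(\ft,\chi)$, since the brick $1$ lies in the first column. For $a=m$
it is $(\n_I,\psi_I)$. We pass from $\n(a)$ to $\n(a+1)$ for each $a<m$
in turn.

If $a\notin I$, then $a$ ends a row of $\pi$ and $a+1$ begins the next
one. Since $\pi$ is a pyramid, no brick $c>a$ has $\col(c)>\col(a)$ or
$\col(c)<\col(a+1)$. Hence $\n(a)=\n(a+1)$.

If $a\in I$, put $b=a+1$, so that $\col(b)=\col(a)+1$, and let
\[
J=\{c>a\mid\col(c)\leqslant\col(a)\}.
\]
For $c>a$ we have $E_{ac}\in\n(a)$ exactly when $c\notin J$, and
$E_{cb}\in\n(a)$ exactly when $c\in J$. So $\n(a)$ has the form
\eqref{eq:row}, where $\prec$ is any total order refining the order of
the columns. Lemma~\ref{lem:row} replaces $\n(a)$ by $\n(a+1)$, with
the stated linear form, and changes neither the algebra nor the
dimension.
\end{proof}

\section{Gelfand--Kirillov conjecture}

\subsection{Splitting off a Weyl algebra}

\begin{prop}\label{prop:step}
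Let $I$ be a proper subset of $\{1,\dots,m-1\}$, and let $a$ be the
largest element of its complement. Put
$I'=(I\cup\{a\})\setminus\{a+1\}$. Then $\dim\n_{I'}=\dim\n_I+1$, the
powers of $E_{am}$ form an Ore set of non-zero divisors in $W_I$, and
\[
W_I[E_{am}^{-1}]\simeq W_{I'}\otimes\cD.
\]
\end{prop}

\begin{proof}
Put $x=E_{am}$ and $h=E_{11}+\dots+E_{aa}$, so that $[h,x]=x$. As
$a\notin I$, we have $x\notin\n_I$, and $h$ commutes with $E_{i,i+1}$
for all $i\in I$. So $h$ normalizes $(\n_I,\psi_I)$. The only nonzero
brackets of $x$ with matrix units in $\n_I$ are $[E_{ia},x]=E_{im}$
with $i\in I$, $i<a$, and these lie in $\Ker\psi_I$. So $x$ normalizes
the pair as well. By Lemma~\ref{lem:loc},
$W_I[x^{-1}]\simeq W(\n',\psi')\otimes\cD$, where $\psi'(x)=1$ and
\[
\n'=\n_H\oplus\langle E_{am}\rangle\oplus
\langle E_{cm}\mid a<c<m\rangle\oplus\rr.
\]
Here $H=I\cap\{1,\dots,a-1\}$ and
$\rr=\langle E_{cd}\mid a<c<d<m\rangle$.

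Apply Lemma~\ref{lem:row} with $b=m$, $J=\{a+1,\dots,m-1\}$ and the
usual order. It replaces $\n'$ by
$\n_H\oplus\langle E_{ac}\mid c>a\rangle\oplus\rr$, with the character
taking the value $\delta_{cm}$ on $E_{ac}$. Finally, rename the indices
$a+1,\dots,m-1,m$ as $a+2,\dots,m,a+1$. This automorphism of $\g$
carries the resulting pair to $(\n_{I'},\psi_{I'})$. In particular,
$\dim\n_{I'}=\dim\n'=\dim\n_I+1$.
\end{proof}

\subsection{Proof of Theorem I}

Recall that if $R$ is an Ore domain, then so is $R\otimes\cD$, being a
skew Laurent extension of a polynomial ring over $R$. Its skew field of
fractions is that of $D(R)\otimes\cD$, and so depends only on $D(R)$;
see \cite[Chapter~2]{MR}.

Put $k(I)=\binom m2-\dim\n_I$. We show by induction on $k(I)$ that
$W_I$ is an Ore domain with $D(W_I)\simeq D_{k(I),m}$. For $k(I)=0$
this is Theorem~\ref{thm:kostant}. If $k(I)>0$, then by
Proposition~\ref{prop:step} the algebra $W_I$ embeds in its Ore
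localization $W_{I'}\otimes\cD$, where $k(I')=k(I)-1$. By the induction
hypothesis this localization is an Ore domain. Hence so is $W_I$, and
\[
D(W_I)\simeq D(W_{I'}\otimes\cD)\simeq
D\big(A_{k(I)-1}(\mathcal F)\otimes\cD\big)\simeq D_{k(I),m}.
\]
By Proposition~\ref{prop:form}, $W(\pi)\simeq W_I$ for a set $I$ with
$k(I)=\binom m2-\dim\ft$. This is the number of unordered pairs of
distinct bricks lying in a common column, namely
$\sum_i q_i(q_i-1)/2$. \qed

\medskip

All the isomorphisms above respect the natural maps from $Z$.
Therefore the proof gives the following more precise statement.

\begin{cor}
Inverting $k$ suitable elements one after another turns $W(\pi)$ into a
$Z$-algebra isomorphic to $Z\otimes\cD^{\otimes k}$.
\end{cor}

\begin{example}
Let $\pi$ be the $2\times2$ square, so that
$\ft=\langle E_{12},E_{14},E_{32},E_{34}\rangle$ and $k=2$. Exchanging
$E_{32}$ for $E_{13}$ gives $W(\pi)\simeq W_{\{1,3\}}$. Inverting
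$E_{24}$, exchanging $E_{34}$ for $E_{23}$ and swapping the indices $3$
and $4$ gives $W_{\{1,2\}}\otimes\cD$. Inverting $E_{34}$ in the first
factor then gives $Z\otimes\cD\otimes\cD$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AOV}
J.~Alev, A.~Ooms and M.~Van den Bergh,
\emph{A class of counterexamples to the Gelfand--Kirillov conjecture},
Trans. Amer. Math. Soc. \textbf{348} (1996), 1709--1716.

\bibitem{BK}
J.~Brundan and A.~Kleshchev,
\emph{Shifted Yangians and finite $W$-algebras},
Adv. Math. \textbf{200} (2006), 136--195.

\bibitem{BN}
D.~Butson and S.~Nair,
\emph{Inverse Hamiltonian reduction in type A and generalized slices in
the affine Grassmannian}, arXiv:2503.19882.

\bibitem{CFLN}
T.~Creutzig, J.~Fasquel, A.~R.~Linshaw and S.~Nakatsuka,
\emph{On the structure of $W$-algebras in type A}, arXiv:2403.08212.

\bibitem{FMO}
V.~Futorny, A.~Molev and S.~Ovsienko,
\emph{The Gelfand--Kirillov conjecture and Gelfand--Tsetlin modules for
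finite $W$-algebras}, Adv. Math. \textbf{223} (2010), 773--796;
arXiv:0801.0903.

\bibitem{GG}
W.~L.~Gan and V.~Ginzburg,
\emph{Quantization of Slodowy slices},
Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem{GK}
I.~M.~Gelfand and A.~A.~Kirillov,
\emph{Sur les corps li\'es aux alg\`ebres enveloppantes des alg\`ebres
de Lie}, Publ. Math. IH\'ES \textbf{31} (1966), 5--19.

\bibitem{GJ}
N.~Genra and T.~Juillard,
\emph{Reduction by stages for finite $W$-algebras}, arXiv:2212.06022.

\bibitem{GRS}
D.~Ginzburg, S.~Rallis and D.~Soudry,
\emph{The descent map from automorphic representations of
$\mathrm{GL}(n)$ to classical groups}, World Scientific, 2011.

\bibitem{GGS}
R.~Gomez, D.~Gourevitch and S.~Sahi,
\emph{Generalized and degenerate Whittaker models},
Compos. Math. \textbf{153} (2017), 223--256; arXiv:1502.06483.

\bibitem{KPW}
J.~Kamnitzer, K.~Pham and A.~Weekes,
\emph{Hamiltonian reduction for affine Grassmannian slices and
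truncated shifted Yangians}, arXiv:2009.11791.

\bibitem{Ko}
B.~Kostant,
\emph{On Whittaker vectors and representation theory},
Invent. Math. \textbf{48} (1978), 101--184.

\bibitem{Li}
G.~Liu,
\emph{Root vector localization and minimal nilpotent finite
$W$-algebras}, arXiv:2611.05855.

\bibitem{MR}
J.~C.~McConnell and J.~C.~Robson,
\emph{Noncommutative Noetherian rings},
Graduate Studies in Mathematics \textbf{30}, Amer. Math. Soc., 2001.

\bibitem{Pe}
A.~Petukhov,
\emph{On Gelfand--Kirillov conjecture for some $W$-algebras},
arXiv:1509.06280.

\bibitem{P}
A.~Premet,
\emph{Special transverse slices and their enveloping algebras},
Adv. Math. \textbf{170} (2002), 1--55.

\bibitem{P2}
A.~Premet,
\emph{Modular Lie algebras and the Gelfand--Kirillov conjecture},
Invent. Math. \textbf{181} (2010), 395--420.

\end{thebibliography}

\end{document}
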